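\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\bA{\mathbb{A}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\bfL{\mathbf{\Lambda}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[A short proof of partial Schauder estimates]{A short proof of partial Schauder estimates for time fractional equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choi and Ryu recently proved unique solvability in weighted Sobolev--Zygmund spaces for time fractional parabolic equations whose coefficients are measurable in time and H\"older--Zygmund continuous in space.
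We give a short proof of their theorem in full generality.
The solution is written as a Mittag-Leffler average of its own explicit Euler step, and this step contracts a suitable seminorm at each dyadic frequency, up to an error of lower order.
Variable coefficients are treated directly, without localization in space or time, mollification, or estimates of the fractional heat kernel.
The resulting estimate holds pointwise in time.
The same averaging identity also yields the frequency localized maximum principle of Choi and Ryu.
\end{abstract}

\maketitle

\section{Introduction}

Schauder estimates for parabolic equations require no continuity of the coefficients in time, as long as regularity is measured only in space.
This paper concerns such partial Schauder estimates for
\begin{equation}\label{eq_intro}
\partial_t^\alpha u=Lu+f,\qquad
L=\sum_{i,j=1}^d a_{ij}(t,x)D_{ij}+\sum_{i=1}^d b_i(t,x)D_i+c(t,x),
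\end{equation}
on $(0,T)\times\bR^d$ with zero initial data, where $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$.
The estimate in question bounds $\partial_t^\alpha u$ and $D^2u$ by $f$ in $L_p((0,T),\omega dt;\Lambda^\gamma)$, where $\Lambda^\gamma$ is a H\"older--Zygmund space and $\omega$ is a Muckenhoupt weight.

For the usual time derivative, the subject goes back to Brandt~\cite{Br69}.
Krylov~\cite{Kr02} treated $L_p$ norms in time, Stinga and Torrea~\cite{ST21} added weights, and Choi and Ryu~\cite{CRa} covered variable coefficients for all $\gamma>0$.
For fractional derivatives, Cl\'ement, Gripenberg, and Londen~\cite{CGL00} proved Schauder estimates for equations with a time-independent operator, and Dong and Kim~\cite{DK19} developed an $L_p$ theory for coefficients measurable in time.

The partial Schauder theory for \eqref{eq_intro} is due to Choi and Ryu~\cite{CRb}, and theirs is the only earlier proof that we know.
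It starts from a frequency localized maximum principle, of the kind studied in \cite{Li13,WZ11}, for coefficients independent of $x$.
This principle is proved with norming functionals and the Marchaud formula.
A comparison principle and mollification in time turn it into an estimate.
General coefficients are then reached through a localization in space and a localization in time, the latter producing memory terms.
Existence rests on bounds for the fractional heat kernel and a representation theorem.

Our purpose is to replace these steps by one identity.
Let $P_\mu=\mu(\mu+\partial_t^\alpha)^{-1}$ for $\mu>0$.
This operator is convolution in time with a nonincreasing probability density, and every solution of \eqref{eq_intro} satisfies
\begin{equation}\label{eq_idea}
u=P_\mu\big(u+\mu^{-1}Lu+\mu^{-1}f\big).
\end{equation}
On the right, $L$ acts at one time only, so its dependence on $t$ is irrelevant.
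For frequencies $|\xi|\approx2^k$ and $\mu=16K4^k$, where $K$ bounds the coefficients, the principal symbol of $1+\mu^{-1}L$ lies in $[0,1-2\theta]$ for a fixed $\theta>0$.
We measure $u$ against a family of test functions that is stable under multiplication by these symbols, with a gain of $1-\theta$.
Each test function is centered at a point, and the coefficients can be frozen there without any cutoff.
A geometric series and Gronwall's inequality then give the a priori estimate.
For existence it suffices to treat $L=\Delta$ and $f=t^nh(x)$, which takes one Laplace inversion.

Several ingredients have earlier sources.
Identity \eqref{eq_idea} is a form of Jensen's uniformization of Markov chains~\cite{Je53}, with the Mittag-Leffler waiting times of Hilfer and Anton~\cite{HA95}.
Positivity of resolvent kernels is a standard tool for Volterra equations; see \cite{CN81,Za09}.
Our commutator estimate is a simple case of Bony's decomposition (see \cite[Chapter~2]{BCD11}), and freezing coefficients within Littlewood--Paley blocks appears, for example, in \cite{HWZ20}.
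From \cite{CRb} we keep the idea of changing the norm on each block, the passage through the maximal function, and the method of continuity starting from $\Delta$.
No result of \cite{CRa,CRb} is used.

Section~\ref{sec_results} contains the definitions and the two theorems of \cite{CRb}.
In Section~\ref{sec_max} we prove two auxiliary lemmas and derive the maximum principle.
Sections~\ref{sec_apriori} and~\ref{sec_solv} give the a priori estimate and solvability; they use the two lemmas but not the maximum principle.

Some conventions are in force throughout.
We put $\cF[h](\xi)=\int e^{-ix\cdot\xi}h(x)dx$, and spatial norms are over $\bR^d$.
Vector-valued $L_p$ spaces consist of strongly measurable functions, and relations between functions of $t$ hold almost everywhere.
Functions other than $a_{ij}$ may be complex valued; real data give real solutions by uniqueness.
The letter $N$ stands for constants whose values may vary.

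\section{Main results}\label{sec_results}

\subsection{Preliminaries}

Fix a Schwartz function $\psi$ whose Fourier transform is nonnegative, is supported in $\{1/2\leq|\xi|\leq2\}$, and satisfies $\sum_{k\in\bZ}\cF[\psi](2^{-k}\xi)=1$ for $\xi\neq0$.
For $k\geq1$, let $\Delta_k$ be the multiplier with symbol $\cF[\psi](2^{-k}\xi)$, and let $\Delta_0=1-\sum_{k\geq1}\Delta_k$.
For $\sigma>0$, the space $\Lambda^\sigma$ is defined by the norm
\[
\|h\|_{\Lambda^\sigma}=\sup_{k\geq0}2^{k\sigma}\|\Delta_kh\|_{L_\infty}.
\]
Put $S_j=\sum_{0\leq k\leq j}\Delta_k$, with $S_j=0$ for $j<0$.
The Fourier transform of $S_jh$ is supported in $\{|\xi|\leq2^{j+1}\}$, and summing geometric series gives
\begin{equation}\label{eq_S}
\|S_jh\|_{L_\infty}+2^{j\sigma}\|h-S_jh\|_{L_\infty}\leq N(\sigma)\|h\|_{\Lambda^\sigma},\qquad j\in\bZ.
\end{equation}
We use the following textbook facts \cite[Sections 2.3.8, 2.5.7, 2.8.3]{Tr83}.
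Multiplication is bounded from $\Lambda^\sigma\times\Lambda^\sigma$ to $\Lambda^\sigma$, the map $D_i:\Lambda^{\sigma+1}\to\Lambda^\sigma$ is bounded, and $1-\Delta:\Lambda^{\sigma+2}\to\Lambda^\sigma$ is an isomorphism.
For $\sigma<1$, $\Lambda^\sigma$ is the usual H\"older space.

For $p\in(1,\infty)$, a weight $\omega$ on $\bR$ belongs to $A_p$ if
\[
[\omega]_{A_p}=\sup_J\Big(\frac1{|J|}\int_J\omega\,dt\Big)\Big(\frac1{|J|}\int_J\omega^{-1/(p-1)}dt\Big)^{p-1}<\infty,
\]
where $J$ runs over bounded intervals.
For $p=\infty$ we take $\omega\equiv1$ and $[\omega]_{A_\infty}=1$.
Let
\[
\bM F(t)=\sup_{r>0}\frac1{2r}\int_{t-r}^{t+r}|F(s)|ds,
\]
functions on $(0,T)$ being extended by zero.
By Muckenhoupt's theorem \cite[Theorem 7.1.9]{Gr14}, $\bM$ is bounded on $L_p(\bR,\omega dt)$ with norm at most $N(p,K_0)$ if $[\omega]_{A_p}\leq K_0$.
For $p=\infty$ this is trivial.

Write $\bfL^\sigma_{p,\omega}(T)=L_p((0,T),\omega dt;\Lambda^\sigma)$.
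By H\"older's inequality, this space embeds in $L_1((0,T);\Lambda^\sigma)$.
For $\eta>0$ and a Banach space $X$, the operators
\[
I^\eta g(t)=\int_0^t j_\eta(t-s)g(s)ds,\qquad j_\eta(t)=\frac{t^{\eta-1}}{\Gamma(\eta)},
\]
are bounded on $L_1((0,T);X)$ and satisfy $I^{\eta}I^{\eta'}=I^{\eta+\eta'}$.

Following \cite{CRb}, we say that $u\in\bfL^{\gamma+2}_{p,\omega}(T)$ belongs to $\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$ if $I^{1-\alpha}u$ is absolutely continuous in $\Lambda^\gamma$, vanishes at $0$, and has a derivative $g=:\partial_t^\alpha u$ in $\bfL^\gamma_{p,\omega}(T)$.
The norm is $\|u\|_{\bfL^{\gamma+2}_{p,\omega}(T)}+\|g\|_{\bfL^\gamma_{p,\omega}(T)}$.
The condition says that $I^{1-\alpha}u=I^1g$, which is equivalent to
\begin{equation}\label{eq_def}
u=I^\alpha g.
\end{equation}
In one direction apply $I^\alpha$ and differentiate, and in the other apply $I^{1-\alpha}$.
Since \eqref{eq_def} is preserved under limits in $L_1$, the space $\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$ is complete.
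Note also that \eqref{eq_def} holds, with $g=\partial_t^\alpha u=I^{1-\alpha}u'$, for every $C^1$ function and every scalar Lipschitz function $u$ with $u(0)=0$.

\subsection{Statements of the main results}

Fix $T\in(0,\infty)$, $\alpha\in(0,1)$, $\gamma\in(0,\infty)$, and $0<\nu\leq K$.
Let $\bA_{\nu,K}$ be the set of real symmetric matrices $B=(B_{ij})$ with $\nu I\leq B\leq KI$, and put $L_B=\sum_{i,j}B_{ij}D_{ij}$.

For $k\geq1$, let $X_k$ consist of the bounded functions with Fourier support in $\{2^{k-1}\leq|\xi|\leq2^{k+1}\}$.
Given $\kappa>0$, put $\lambda_k=\kappa4^k$ and, as in \cite{CRb},
\[
\|h\|_k=\sup_{B\in\bA_{\nu,K},\,r>0}e^{\lambda_kr}\|e^{rL_B}h\|_{L_\infty},\qquad h\in X_k.
\]
For $k=0$ we use the ball $\{|\xi|\leq2\}$, and set $\lambda_0=0$ and $\|h\|_0=\|h\|_{L_\infty}$.
The first theorem combines Proposition~2.7 and Theorem~2.8 of \cite{CRb}.

\begin{theorem}\label{thm_frequency}
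There is $c_0=c_0(\nu)>0$ such that the following hold for $\kappa\in(0,c_0)$ and $k\geq0$.

(i) $\|h\|_{L_\infty}\leq\|h\|_k\leq N(d,\nu,K)\|h\|_{L_\infty}$ for $h\in X_k$.

(ii) Let $A:(0,T)\to\bA_{\nu,K}$ be measurable and $f\in L_\infty((0,T);\Lambda^\gamma)$.
If $u\in C^1([0,T];\Lambda^{\gamma+2})$ solves $\partial_t^\alpha u=L_{A(t)}u+f$ with $u(0)=0$, then $\Delta_ku\in C^1([0,T];X_k)$, $\Delta_kf\in L_\infty((0,T);X_k)$, and
\[
\partial_t^\alpha\|\Delta_ku\|_k+\lambda_k\|\Delta_ku\|_k\leq\|\Delta_kf\|_k\quad\text{on }(0,T).
\]
\end{theorem}

For equation \eqref{eq_intro} the hypotheses are as follows.

\begin{assumption}\label{ass}
The matrix $(a_{ij}(t,x))$ lies in $\bA_{\nu,K}$ for all $(t,x)$.
The functions $a_{ij}$, $b_i$, $c$ belong to $L_\infty((0,T);\Lambda^\gamma)$, and the sum of their norms is at most $K$.
\end{assumption}

The second theorem is \cite[Theorem 2.10]{CRb}, supplemented by the pointwise bound \eqref{eq_point}.
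In \cite{CRb}, such a bound is stated for coefficients independent of $x$.

\begin{theorem}\label{thm_main}
Let Assumption~\ref{ass} hold, $p\in(1,\infty]$, and $[\omega]_{A_p}\leq K_0$.
For each $f\in\bfL^\gamma_{p,\omega}(T)$, equation \eqref{eq_intro} has exactly one solution $u\in\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$.
It satisfies
\begin{equation}\label{eq_point}
\|\partial_t^\alpha u(t)\|_{\Lambda^\gamma}+\|u(t)\|_{\Lambda^{\gamma+2}}\leq N\,\bM\big(\|f(\cdot)\|_{\Lambda^\gamma}\big)(t)
\end{equation}
with $N=N(d,\alpha,\gamma,\nu,K,T)$, and
\begin{equation}\label{eq_main}
\|\partial_t^\alpha u\|_{\bfL^\gamma_{p,\omega}(T)}+\|u\|_{\bfL^{\gamma+2}_{p,\omega}(T)}\leq N\|f\|_{\bfL^\gamma_{p,\omega}(T)}
\end{equation}
with $N$ depending also on $p$ and $K_0$.
\end{theorem}

\section{Time averages and the maximum principle}\label{sec_max}

\subsection{Auxiliary results}\label{sec_aux}

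Let $E_\alpha(z)=\sum_{n\geq0}z^n/\Gamma(\alpha n+1)$.
It is classical that $E_\alpha(-t^\alpha)$ is completely monotone on $(0,\infty)$ and has Laplace transform $z^{\alpha-1}/(1+z^\alpha)$; see \cite[Section 2]{Ma14}.
Hence, for $\mu>0$, the function
\[
q_\mu(t)=-\frac{d}{dt}E_\alpha(-\mu t^\alpha)=\mu^{1/\alpha}q_1(\mu^{1/\alpha}t)
\]
is nonnegative and nonincreasing, with Laplace transform $\mu/(\mu+z^\alpha)$.
In particular, $\int_0^\infty q_\mu\,dt=1$.
We define $P_\mu g(t)=\int_0^tq_\mu(t-s)g(s)ds$.

\begin{lemma}\label{lem_time}
Let $\mu>0$ and $\theta,\eta,\sigma\in(0,1)$, and let $V,H\in L_1(0,T)$ be nonnegative.

(i) If $g\in L_1((0,T);X)$ and $u=I^\alpha g$, then $u=P_\mu(u+\mu^{-1}g)$.

(ii) If $V\leq P_\mu((1-\theta)V+H)$, then $V\leq\theta^{-1}P_{\theta\mu}H$.

(iii) With constants $N$ independent of $\mu$,
\[
P_\mu H\leq N\mu^\sigma I^{\alpha\sigma}H,\qquad P_\mu I^\eta H\leq NI^\eta H,\qquad P_\mu H+I^\eta H\leq N\bM H.
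\]
\end{lemma}

\begin{proof}
The Laplace transform of $j_\alpha$ is $z^{-\alpha}$.
Comparing Laplace transforms, we find
\begin{equation}\label{eq_kernels}
q_\mu*j_\alpha+\mu^{-1}q_\mu=j_\alpha,\qquad \sum_{n=0}^\infty(1-\theta)^nq_\mu^{*(n+1)}=\theta^{-1}q_{\theta\mu}.
\end{equation}
The first identity gives (i).
For (ii), iterate the hypothesis and use the second identity; the remainder $(1-\theta)^nP_\mu^nV$ tends to zero in $L_1$.

We turn to (iii).
By \eqref{eq_kernels}, $q_\mu\leq\mu j_\alpha$, and by monotonicity, $q_\mu(t)\leq1/t$.
A geometric mean of these bounds gives $q_\mu(t)\leq N\mu^\sigma t^{\alpha\sigma-1}$, which is the first inequality.
The second follows by splitting the convolution at $t/2$:
\[
q_\mu*j_\eta(t)\leq j_\eta(t/2)+\frac2t\int_0^{t/2}j_\eta(s)ds\leq Nj_\eta(t).
\]
Finally, a nonnegative nonincreasing kernel $\rho$ is a superposition of indicators of intervals $(0,r)$.
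Thus $\rho*H\leq2\|\rho\|_{L_1(0,T)}\bM H$ on $(0,T)$, and this applies to $q_\mu$ and $j_\eta$.
\end{proof}

From now on, we set
\[
\cA=\{1/4\leq|\xi|\leq4\},\quad \theta=\frac{\nu}{512K},\quad \mu_k=16K4^k,\quad m_B(\xi)=1-\frac{B\xi\cdot\xi}{16K}.
\]
Then $m_B(2^{-k}\xi)$ is the symbol of $1+\mu_k^{-1}L_B$.
We also write $\phi_k(x)=2^{kd}\phi(2^kx)$ for $k\geq1$.

\begin{lemma}\label{lem_symbol}
There is $\varepsilon=\varepsilon(d,\nu,K)\in(0,1)$ such that the quantity
\[
\|m\|_*=\sum_{|\beta|\leq d+1}\frac{\varepsilon^{|\beta|}}{\beta!}\sup_{\cA}|D^\beta m|,\qquad m\in C^\infty(\bR^d),
\]
satisfies $\|mm'\|_*\leq\|m\|_*\|m'\|_*$, and $\|m_B\|_*\leq1-\theta$ for all $B\in\bA_{\nu,K}$.
Moreover, if $\cF[\phi]$ is smooth and supported in $\cA$, then
\begin{equation}\label{eq_decay}
|\phi(x)|\leq N(d,\nu,K)\|\cF[\phi]\|_*(1+|x|)^{-d-1}.
\end{equation}
\end{lemma}

\begin{proof}
The product inequality is the Leibniz rule.
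On $\cA$ we have $0\leq m_B\leq1-2\theta$, and all derivatives of $m_B$ are bounded by $1$.
Therefore $\|m_B\|_*\leq1-2\theta+N(d)\varepsilon$, and we take $\varepsilon$ small.
Integration by parts in the inversion formula gives \eqref{eq_decay}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_frequency}}

(i) Let $k\geq1$ and $h\in X_k$.
Take a smooth $\chi$ supported in $\cA$ and equal to $1$ near $\{1/2\leq|\xi|\leq2\}$.
Then $e^{rL_B}h=\phi_k*h$, where $\cF[\phi]=\chi e^{-\mu_kr}e^{\mu_krm_B}$.
Lemma~\ref{lem_symbol} and the exponential series give $\|\cF[\phi]\|_*\leq Ne^{-\theta\mu_kr}$, so
\[
\|e^{rL_B}h\|_{L_\infty}\leq Ne^{-c_04^kr}\|h\|_{L_\infty},\qquad c_0=16K\theta=\nu/32.
\]
This proves the upper bound.
The lower bound follows by letting $r\to0$, since $h$ is uniformly continuous.

(ii) The membership claims follow from (i).
Let $B\in\bA_{\nu,K}$, $s>0$, and $h\in X_k$.
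As observed in \cite{CRb}, $\|e^{sL_B}h\|_k\leq e^{-\lambda_ks}\|h\|_k$.
For $k\geq1$, the reason is that $e^{rL_{B'}}e^{sL_B}=e^{(r+s)L_C}$, where $C$ is a convex combination of $B'$ and $B$.
For $k=0$, it is the positivity of the Gaussian kernel.
Taylor's formula and Bernstein's inequality give
\[
\|e^{sL_B}h-h-sL_Bh\|_{L_\infty}\leq s^2\|L_B^2h\|_{L_\infty}\leq N_ks^2\|h\|_{L_\infty},
\]
with $N_k$ independent of $B$ and $s$.
Hence $\|h+sL_Bh\|_k\leq(1-\lambda_ks+N_ks^2)\|h\|_k$.

Put $v=\|\Delta_ku\|_k$ and $G=\|\Delta_kf\|_k$.
The function $v$ is Lipschitz and $v(0)=0$.
Applying Lemma~\ref{lem_time}(i) to both $v$ and $\Delta_ku$, we obtain
\[
P_\mu(v+\mu^{-1}\partial_t^\alpha v)=v\leq P_\mu\big((1-\lambda_k\mu^{-1}+N_k\mu^{-2})v+\mu^{-1}G\big).
\]
Thus $P_\mu(\partial_t^\alpha v+\lambda_kv-G)\leq N_k\mu^{-1}\sup v$.
Since $q_\mu$ is an approximate identity as $\mu\to\infty$, the assertion follows. \qed

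\section{A priori estimate}\label{sec_apriori}

Throughout this section Assumption~\ref{ass} holds, and $\delta=\frac12\min\{\gamma,1\}$.

\subsection{One Euler step}

Let $\Phi$ be the set of Schwartz functions $\phi$ such that $\cF[\phi]$ is supported in $\cA$ and $\|\cF[\phi]\|_*\leq1$.
For $k\geq1$, define
\[
[h]_k=\sup_{\phi\in\Phi}\,\sup_{y\in\bR^d}|\phi_k*h(y)|.
\]
By \eqref{eq_decay}, this is a seminorm with $[h]_k\leq N\|h\|_{L_\infty}$.
A positive multiple of $\psi$ belongs to $\Phi$, and $\phi_k*S_{k-5}h=0$ for $\phi\in\Phi$.
Together with \eqref{eq_S}, these facts give
\begin{equation}\label{eq_semi}
\|\Delta_kh\|_{L_\infty}\leq N[h]_k,\qquad [h]_k\leq N2^{-k\gamma}\|h\|_{\Lambda^\gamma}.
\end{equation}

\begin{lemma}\label{lem_step}
For almost every $t$, all $h\in\Lambda^{\gamma+2}$, and all $k\geq1$,
\[
[h+\mu_k^{-1}L(t)h]_k\leq(1-\theta)[h]_k+N2^{-k(\gamma+2)}\|h\|_{\Lambda^{\gamma+2-\delta}},
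\]
where $N=N(d,\gamma,\nu,K)$.
\end{lemma}

\begin{proof}
We suppress $t$.
Fix $\phi\in\Phi$ and $y\in\bR^d$, and let $B=(a_{ij}(y))$.
We have $\phi_k*(h+\mu_k^{-1}L_Bh)=\tilde\phi_k*h$ with $\cF[\tilde\phi]=m_B\cF[\phi]$.
By Lemma~\ref{lem_symbol}, $(1-\theta)^{-1}\tilde\phi\in\Phi$, so
\[
|\phi_k*(h+\mu_k^{-1}L_Bh)(y)|\leq(1-\theta)[h]_k.
\]
It remains to bound $|\phi_k*(Lh-L_Bh)(y)|$ by $N2^{-k\gamma}\|h\|_{\Lambda^{\gamma+2-\delta}}$.
For the terms $b_iD_ih$ and $ch$ this follows from \eqref{eq_semi}, since their $\Lambda^\gamma$ norms are at most $N\|h\|_{\Lambda^{\gamma+1}}$.
For the leading terms it suffices to prove, with $a=a_{ij}$ and $g=D_{ij}h$, that
\begin{equation}\label{eq_comm}
\big|\phi_k*\big((a-a(y))g\big)(y)\big|\leq N2^{-k\gamma}\|a\|_{\Lambda^\gamma}\|g\|_{\Lambda^{\gamma-\delta}}.
\end{equation}
Put $\bar a=S_{k-5}a$ and $\bar g=S_{k-5}g$, and write
\[
(a-a(y))g=(a-a(y))(g-\bar g)+(a-\bar a)\bar g+(\bar a-a(y))\bar g.
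\]
The last term has Fourier support in $\{|\xi|\leq2^{k-3}\}$, so its convolution with $\phi_k$ vanishes.
By \eqref{eq_S} and the $\delta$-H\"older continuity of $a$, the sum of the other two terms at a point $x$ is bounded by
\[
N\big(|x-y|^\delta2^{-k(\gamma-\delta)}+2^{-k\gamma}\big)\|a\|_{\Lambda^\gamma}\|g\|_{\Lambda^{\gamma-\delta}}.
\]
By \eqref{eq_decay}, $\int|\phi_k(x)|(1+|2^kx|^\delta)dx\leq N$, and \eqref{eq_comm} follows.
\end{proof}

\subsection{The pointwise estimate}

\begin{proposition}\label{prop_apriori}
Let $u\in L_1((0,T);\Lambda^{\gamma+2})$ and $f\in L_1((0,T);\Lambda^\gamma)$ satisfy $u=I^\alpha(Lu+f)$.
Then \eqref{eq_point} holds.
In particular, under the hypotheses of Theorem~\ref{thm_main}, every solution in $\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$ satisfies \eqref{eq_main}.
\end{proposition}

\begin{proof}
Put $F(t)=\|f(t)\|_{\Lambda^\gamma}$ and $W(t)=\|u(t)\|_{\Lambda^{\gamma+2-\delta}}$.
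For $k\geq1$, we apply the continuous seminorm $[\,\cdot\,]_k$ to identity \eqref{eq_idea} with $\mu=\mu_k$; the identity holds by Lemma~\ref{lem_time}(i).
Lemma~\ref{lem_step} and \eqref{eq_semi} yield
\[
[u]_k\leq P_{\mu_k}\big((1-\theta)[u]_k+N2^{-k(\gamma+2)}(F+W)\big).
\]
By Lemma~\ref{lem_time}(ii) and \eqref{eq_semi},
\begin{equation}\label{eq_block}
2^{k(\gamma+2)}\|\Delta_ku\|_{L_\infty}\leq NP_{\theta\mu_k}(F+W),\qquad k\geq1.
\end{equation}

We first use \eqref{eq_block} to estimate $W$.
Let $\eta=\alpha\delta/2$.
By Lemma~\ref{lem_time}(iii) with $\sigma=\delta/2$, the right-hand side of \eqref{eq_block} is at most $N2^{k\delta}I^\eta(F+W)$.
For the lowest block, $\delta<\gamma$ implies $\|Lu\|_{L_\infty}\leq NW$, and so
\[
\|\Delta_0u\|_{L_\infty}\leq NI^\alpha(F+W)\leq NI^\eta(F+W).
\]
Consequently, $W\leq N_1I^\eta(F+W)$ for some $N_1$.
As in the proof of Gronwall's inequality \cite[Lemma 7.1.1]{He81}, iteration gives
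\[
W\leq\sum_{n=1}^\ell N_1^nI^{n\eta}F+N_1^\ell I^{\ell\eta}W,\qquad \ell\geq1.
\]
On $(0,T)$ we have $N_1^nj_{n\eta}\leq C_nj_\eta$, where $C_n=N_1^nT^{(n-1)\eta}\Gamma(\eta)/\Gamma(n\eta)$ is summable.
Letting $\ell\to\infty$, we obtain $W\leq NI^\eta F$.

Now insert this bound into \eqref{eq_block}, and note that $\|\Delta_0u\|_{L_\infty}\leq W$.
By Lemma~\ref{lem_time}(iii),
\[
\|u\|_{\Lambda^{\gamma+2}}\leq NI^\eta F+N\sup_{k\geq1}P_{\theta\mu_k}(F+I^\eta F)\leq N\bM F.
\]
The same bound holds for $\|\partial_t^\alpha u\|_{\Lambda^\gamma}=\|Lu+f\|_{\Lambda^\gamma}$, because $F\leq\bM F$.
This is \eqref{eq_point}, and \eqref{eq_main} follows from the boundedness of $\bM$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_solv}

Proposition~\ref{prop_apriori} gives uniqueness and both estimates, so only existence remains.
We begin with the Laplacian.

\begin{lemma}\label{lem_laplace}
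For $p\in(1,\infty)$ and $\omega\in A_p$, the operator $\partial_t^\alpha-\Delta$ maps $\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$ onto $\bfL^\gamma_{p,\omega}(T)$.
\end{lemma}

\begin{proof}
The range is closed by \eqref{eq_main}.
Simple functions are dense in $\bfL^\gamma_{p,\omega}(T)$, and polynomials vanishing at $0$ are dense in $L_p((0,T),\omega dt)$.
It therefore suffices to solve the equation for $f(t)=t^nh$, where $n\geq1$ and $h\in\Lambda^\gamma$.

Let $G_s$ be the Gaussian kernel of $e^{s\Delta}$.
For $\Re z>0$, put
\[
\rho_z=\int_0^\infty e^{-sz^\alpha}G_s\,ds,\qquad v(z)=\rho_z*h.
\]
Since $\Re z^\alpha\geq|z|^\alpha\cos(\alpha\pi/2)$, the function $\rho_z$ is holomorphic with values in $L_1(\bR^d)$, and $\|\rho_z\|_{L_1}\leq N|z|^{-\alpha}$.
Its Fourier transform is $(z^\alpha+|\xi|^2)^{-1}$, so
\begin{equation}\label{eq_res}
\Delta v(z)+h=z^\alpha v(z).
\end{equation}
Thus $(1-\Delta)v(z)=h+(1-z^\alpha)v(z)$ is holomorphic in $\Lambda^\gamma$ and bounded for $\Re z\geq1$.
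The same is then true of $v(z)$ in $\Lambda^{\gamma+2}$.

For $t\in\bR$, define
\[
u(t)=\frac{n!}{2\pi i}\int_{\Re z=1}e^{zt}v(z)\frac{dz}{z^{n+1}}.
\]
The integral converges absolutely, and $u$ is continuous with values in $\Lambda^{\gamma+2}$.
Moving the line of integration to $\Re z=R$ and letting $R\to\infty$ shows that $u(t)=0$ for $t\leq0$.
With $h$ in place of $v(z)$, the same integral equals $t^nh$ for $t>0$ and $0$ for $t\leq0$.
Since
\[
\int_{-\infty}^tj_\alpha(t-s)e^{zs}ds=z^{-\alpha}e^{zt},
\]
Fubini's theorem and \eqref{eq_res} give $I^\alpha(\Delta u+f)=u$ on $(0,T)$.
In view of \eqref{eq_def}, $u$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $p<\infty$.
For $s\in[0,1]$, the operator $L_s=(1-s)\Delta+sL$ satisfies Assumption~\ref{ass} with constants $\min\{\nu,1\}$ and $K+d$.
Hence the bounded operators
\[
\partial_t^\alpha-L_s:\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)\to\bfL^\gamma_{p,\omega}(T)
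\]
obey \eqref{eq_main} uniformly in $s$.
The operator with $s=0$ is surjective by Lemma~\ref{lem_laplace}.
By the method of continuity, so is the operator with $s=1$.

If $p=\infty$, take the solution given by the case $p=2$, $\omega\equiv1$.
By \eqref{eq_point}, $u$ and $\partial_t^\alpha u$ are essentially bounded in $\Lambda^{\gamma+2}$ and $\Lambda^\gamma$, respectively.
Thus $u\in\bH^{\alpha,\gamma+2}_{\infty,1,0}(T)$.
\end{proof}

\end{document}
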